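# Exact ground states and domain-wall selection in artificial 'pinwheel' spin ice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turning each island of square artificial spin ice about its centre converts an antiferromagnet into a superferromagnet. The evidence for this comes from imaging, Monte Carlo sampling and comparisons between a few trial states. Here we solve the ground-state problem at every rotation angle, with the dipolar interaction untruncated. There is one transition, at 34.11°, and no intermediate phase. The ground state is twofold degenerate below this angle, fourfold above it and sixfold at the transition. We then show that only two kinds of ferromagnetic domain wall survive in the low-energy states of large arrays, and we obtain the leading energy of the others. The single transition persists for short dumbbell-shaped islands, and we calculate its shift with island length.

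The geometry of an artificial spin ice (ASI) decides how its macrospins order. Square ASI [1] favours an antiferromagnetic tiling of Type I vertices. Li et al. [2] imaged ferromagnetic domains in the pinwheel lattice, in which the islands are turned by 45°, and sorted the walls between these domains into seven classes. Monte Carlo work by Macêdo et al. [3] placed the change of order near 35° and found flux closure in finite arrays.

Later experiments followed the crossover through intermediate angles [4,5]. Macauley et al. [4] proposed that the crossover restores an ice-rule manifold. The point-dipole transition is often identified with the 'magic angle' of 35.3°, at which one coupling changes sign [6,7]. Strømberg et al. [6] compared two trial states on finite arrays. They obtained 35.1° for point dipoles and, in better agreement with experiment, larger angles for dumbbells.

None of these studies excludes stripes, long-period states or other competitors. To our knowledge the ground state has been established only at zero rotation. There the Type I tiling is one of the known ground states of freely rotating dipoles on a square lattice [8,9].

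In this work we exclude all competitors at all angles. We use the Luttinger–Tisza method [10] and Ewald's splitting [11]. The new ingredient is a matrix inequality that holds throughout the Brillouin zone and remains exact for both competing orders. Its only numerical input is a short list of values of exp and erfc. All proofs are given in Methods.

## Results

The islands sit at $\mathbf r=(n_1,n_2)\in\mathbb Z^2$. Sublattices A and B consist of the sites with $n_1+n_2$ even and odd, respectively. For a rotation $\alpha\in[0,45^\circ]$ away from square ice, put $\delta=45^\circ-\alpha$. The island axes are $\mathbf e_A=(\cos\delta,\sin\delta)$ and $\mathbf e_B=(-\sin\delta,\cos\delta)$. Other rotation angles follow by symmetry. With $\sigma_i=\pm1$, the energy in dipolar units is

$$H=\frac12\sum_{i\ne j}J_{ij}\sigma_i\sigma_j,\qquad J_{ij}=\frac{\mathbf e_i\cdot\mathbf e_j-3(\mathbf e_i\cdot\hat{\mathbf r}_{ij})(\mathbf e_j\cdot\hat{\mathbf r}_{ij})}{r_{ij}^3}.$$

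## Ground-State Ordering

The four ferromagnets have $\sigma$ constant on each sublattice. The two antiferromagnets are $\sigma=\pm(-1)^{n_1}$. Their energies per island are $e_F$ and $e_F+\Delta/2$, respectively, where

$$e_F=-\tfrac14\sum_{\mathbf r\ne0,\ n_1+n_2\text{ even}}r^{-3},\qquad \Delta=\Sigma_1-\Sigma_2\cos2\alpha,$$

$$\Sigma_1=\sum_{n_1,n_2\text{ odd}}\frac1{r^{3}}=2.0647,\qquad \Sigma_2=3\sum_{n_1\text{ odd},\ n_2\text{ even}}\frac{n_1^2-n_2^2}{r^5}=5.5666 .$$

The two energies cross at

$$\alpha_c=\tfrac12\arccos(\Sigma_1/\Sigma_2)=34.11^\circ .$$

Take an $N\times N$ periodic array with $N$ even, and include all periodic images in $H$. Let $\mathcal N(\sigma)$ count the pairs $(\mathbf r,\mathbf a)$ with $\mathbf a\in\{(2,0),(0,2)\}$ and $\sigma_{\mathbf r+\mathbf a}\neq\sigma_{\mathbf r}$.

**Theorem 1.** *For every angle, every even $N$ and every configuration,*

$$H(\sigma)\ \ge\ N^2\min(e_F,\ e_F+\Delta/2)+0.0075\,\mathcal N(\sigma).\tag{1}$$

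*The ground states are exactly the two antiferromagnets for $\alpha<\alpha_c$, the four ferromagnets for $\alpha>\alpha_c$, and these six states for $\alpha=\alpha_c$.*

The transition of the infinite lattice therefore lies about one degree below the magic angle. At $\alpha_c$ the uniform Type I and Type II tilings are degenerate, but equation (1) penalises every mixture of them. For point dipoles there is thus no ice-rule manifold of ground states at any angle.

## Domain Walls and Flux Closure

Now fix $\alpha_c<\alpha\le45^\circ$ and a polygon $\Omega$. Consider the open array of sites in $L\Omega$, and let $E$ be $H$ minus $e_F$ times the number of islands.

A *domain pattern* is a magnetisation density $\mathbf m$ that vanishes outside $\Omega$, takes the four values $\frac12(\pm\mathbf e_A\pm\mathbf e_B)$ inside, and has walls of finite total length. A wall or array edge with normal $\boldsymbol\nu$ carries the line charge $\lambda=(\mathbf m^--\mathbf m^+)\cdot\boldsymbol\nu$.

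**Theorem 2.** *Let $L\to\infty$.*

*(a) Any sequence of configurations with $E=O(L)$ has a subsequence whose rescaled, coarse-grained magnetisation converges in $L^1$ to a domain pattern. In that pattern $\lambda=0$ on almost every point of the walls and edges. The net moment of the configurations is $o(L^2)$.*

*(b) Suppose the configurations follow a pattern of finitely many polygonal domains, except within a fixed distance of its walls and edges, where they are arbitrary. Then*

$$E=\Big(\int_{\text{walls, edges}}\lambda^2\,dl+o(1)\Big)L\ln L ,\tag{2}$$

*and $E=O(L)$ if $\lambda\equiv0$.*

Part (a) makes no assumption about the width or internal structure of a wall. It leaves two possibilities: a 90° wall parallel to the islands that reverse across it, and a 180° wall parallel to the magnetisation. At $\alpha=45^\circ$, equation (2) ranks the classes of Li et al. [2] as follows.

| Class | Direction of the wall | $\lambda^2$ |
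|---|---|---|
| 180N | parallel to the magnetisation | 0 |
| 90N | parallel to the reversed islands | 0 |
| 90NC | at 45° to the islands | 1/2 |
| 90NCD | normal to the reversed islands | 1 |
| 180NCD, 180X | along an island axis | 1 |
| 180NC | normal to the magnetisation | 2 |

Only 180N and 90N have a finite line tension. In particular, the cross-tie wall 180X belongs with the charged walls.

A square whose edges lie along $\mathbf e_A\pm\mathbf e_B$ admits the neutral four-triangle Landau pattern. The diamond-edged arrays of ref. [2] have this shape. By (b), their ground states have $E=O(L)$. By (a), they then consist of macroscopic ferromagnetic domains whose net moment per island tends to zero.

If any edge has a different direction, as in the 'lucky-knot' termination, no neutral pattern exists and $\min E/L\to\infty$.

## Islands of Finite Length

Replace each dipole by a dumbbell, with charges $\pm1/\ell$ a distance $\ell$ apart along the island axis.

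**Theorem 3.** *There is an $\ell_0>0$ such that Theorem 1 holds for $\ell<\ell_0$, with the dumbbell energies of the same six states and with $0.003$ in place of $0.0075$. The transition is at*

$$\alpha_c(\ell)=\alpha_c+\gamma\ell^2+O(\ell^4),\qquad\gamma\approx6.4^\circ .$$

Longer islands therefore narrow the ferromagnetic window. This is the trend measured by Strømberg et al. [6].

## Discussion and Conclusions

The change from antiferromagnetic to ferromagnetic order in rotated square ice is a single level crossing, at an angle fixed by two lattice sums. The inequality that proves this also separates the energy into a wall term and a stray-field term. Stray fields are known to enforce flux closure and to penalise charged walls logarithmically in continuum films [12,13]. Theorem 2 derives this behaviour from the macrospin Hamiltonian, which contains no exchange term.

Our results concern energies, and we make no claim about thermal transitions or field-driven avalanches. We have not estimated $\ell_0$. The islands of ref. [2] have $\ell\approx1.1$, for which the two-term formula gives about $42^\circ$, but this is an extrapolation that the proof does not cover.

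## Methods

### Fourier representation

Write $c=\cos2\delta$, $s=\sin2\delta=\cos2\alpha$ and $s_c=\Sigma_1/\Sigma_2=0.37090$. Let $\mathsf Z=\mathrm{diag}(1,-1)$ and $\mathsf E=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Inequalities between matrices refer to quadratic forms, and a scalar stands for that multiple of the identity.

Let $v(k)=(v_A,v_B)$ with $v_A=\sum_{\mathbf r\in A}\sigma_{\mathbf r}e^{-ik\cdot\mathbf r}$, and similarly for $v_B$. Then

$$H-N^2e_F=\frac1{2N^2}\sum_kv^\dagger K(k)v,\tag{3}$$

where $K$ is the $2\times2$ Fourier transform of the couplings, minus $2e_F$. Quarter-turn symmetry of the lattice sums gives $K(0)=0$. At $X=(0,\pi)$ it gives $K(X)=\Sigma_1+s\Sigma_2\mathsf E$, with eigenvalue $\Delta$ on $(1,-1)$.

Shifting $k$ by $(\pi,\pi)$ conjugates $K$ by $\mathsf Z$. It is therefore enough to treat the *Γ cell* $k=\tau$ and the *X cell* $k=X+\tau$, where $|\tau_1|,|\tau_2|\le\pi/2$.

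With $x=\cos k_1$ and $y=\cos k_2$, define

$$\Lambda=1-xy,\quad\zeta=1+xy,\quad d=x-y,\quad h=x+y,$$
$$f=\sin k_1\sin k_2,\qquad Q=\sin^2k_1+\sin^2k_2 .$$

Direct expansion shows that

$$\Lambda^2=d^2+f^2,\quad |h|\le\zeta,\quad \Lambda\zeta\le Q\le2\min(\zeta,\Lambda),\quad 2|f|\le Q.\tag{4}$$

We have $\zeta\ge1$ in the Γ cell and $\zeta\le1$ in the X cell. In both cells $\tau^2\le\pi^2Q/4$.

### Splitting the interaction

Since $J_{ij}=-(\mathbf e_i\cdot\nabla)(\mathbf e_j\cdot\nabla)r^{-1}$, we split $1/r=\operatorname{erfc}(\eta r)/r+\operatorname{erf}(\eta r)/r$. We take $\eta=4/5$.

Let $\theta$ be the polar angle of $\mathbf r$. The short-range couplings are $-P\mp W\cos(2\theta-2\delta)$ within A and B, respectively, and $-W\sin(2\theta-2\delta)$ between them. Here

$$W=\frac{3\operatorname{erfc}\eta r}{2r^3}+\frac{\eta e^{-\eta^2r^2}}{\sqrt\pi}\Big(\frac3{r^2}+2\eta^2\Big),\qquad P=\frac{\operatorname{erfc}\eta r}{2r^3}+\frac{\eta e^{-\eta^2r^2}}{\sqrt\pi}\Big(\frac1{r^2}+2\eta^2\Big).$$

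Subscripts on $W$ and $P$ will denote $r^2$.

| $r^2$ | 1 | 2 | 4 | 5 | 8 | 9 | 10 | 13 |
|---|---|---|---|---|---|---|---|---|
| $W$ | 1.405465 | 0.406993 | 0.075265 | 0.036120 | 0.004555 | 0.002333 | 0.001201 | 0.000168 |
| $P$ | – | 0.242751 | 0.054862 | – | 0.003820 | – | 0.001040 | – |

Poisson summation turns the long-range part into a positive semidefinite matrix $R$:

$$v^\dagger R(k)v=\pi\sum_Gg(|k+G|)\,|(k+G)\cdot V_G|^2,\qquad g(q)=\frac{\operatorname{erfc}(q/2\eta)}q .$$

The sum runs over $G=\pi(j_1,j_2)$ with $j_1+j_2$ even, and $V_G=v_A\mathbf e_A+(-1)^{j_1}v_B\mathbf e_B$. Note that $|V_G|=|v|$. Let $R_0$ be the $G=0$ term in the Γ cell, and let $R_0=0$ in the X cell.

Evaluating the sums gives $R(0)=\rho_0=0.00240$ and $R(X)=\rho_1+s\rho_2\mathsf E$. Both $\rho_1$ and $\rho_2$ equal $0.10836$ to this accuracy. We now have

$$K=S+R-\rho_0,\qquad S=p+u\mathsf Z+w\mathsf E .$$

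With $C_{\mathbf r}=\cos n_1k_1\cos n_2k_2$ and $C'_{\mathbf r}=\sin n_1k_1\sin n_2k_2$, the entries of $S$ are

$$p=\sum_{\text{even}}P(1-C_{\mathbf r}),\qquad u=\sum_{\text{even}}W(s\sin2\theta\,C'_{\mathbf r}-c\cos2\theta\,C_{\mathbf r}),$$
$$w=\sum_{\text{odd}}W(s\cos2\theta\,C_{\mathbf r}+c\sin2\theta\,C'_{\mathbf r}).$$

Even and odd refer to $n_1+n_2$, and $\mathbf r=0$ is omitted. Our aim is to prove

$$K(k)\ \ge\ R_0(k)+\min(0,\Delta)+0.015\,Q(k).\tag{5}$$

### The short-range part

In this subsection $c$ and $s$ are treated as independent parameters in $[-1,1]$.

Replace $C_{\mathbf r}$ by $x^{n_1\bmod2}y^{n_2\bmod2}$ and $C'_{\mathbf r}$ by zero. This changes nothing at $0$ or $X$. It reduces $S$ to the *skeleton* $J_p\Lambda+sJ_wd\,\mathsf E$, where

$$J_p=\sum_{n_1,n_2\text{ odd}}P=0.97935,\qquad J_w=\sum_{n_1\text{ odd},\ n_2\text{ even}}W\cos2\theta=2.72912 .$$

Hence $\Sigma_1=2J_p+\rho_1-\rho_0$ and $\Sigma_2=2J_w+\rho_2$, which gives the values quoted above. Put $\rho_c=\rho_1-s_c\rho_2=0.06817$. The definition of $s_c$ is then the exact identity

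$$b:=s_cJ_w-J_p=\tfrac12(\rho_c-\rho_0),\qquad b=0.03288 .\tag{6}$$

Keep the shells $r^2\le5$ in full, together with the skeleton of all other shells. This main part of $S$ has $p=J_p\Lambda+4P_4Q$ and

$$\begin{pmatrix}u\\w\end{pmatrix}=T\begin{pmatrix}d\\f\end{pmatrix},\qquad T=\begin{pmatrix}-4W_4\,ch&4W_2\,s\\ s(J_w+4.8W_5\zeta)&6.4W_5\,ch\end{pmatrix}.$$

By (4), its lowest eigenvalue is at least $p-\|T\|\Lambda$.

**The remainder.** The other shells contribute the following beyond their skeletons.

- The shell $r^2=8$ is diagonal, with entries $\sum(P_8\pm sW_8\sin2\theta)(1-\cos k\cdot\mathbf r)$. These are nonnegative for $|s|\le s_c$.
- The shell $r^2=9$ gives $|w|\le8W_9|s|Q$, because $\cos3k_1=x(1-4\sin^2k_1)$.
- The shell $r^2=10$ gives $p=16P_{10}\,xyQ$ and
$$u=12.8W_{10}\,c\,xy(\sin^2k_1-\sin^2k_2)+2.4W_{10}\,sf(6-4Q).$$
Thus $|u|\le(12.8|xy|+7.2|s|)W_{10}Q$.
- For $r^2\ge13$, let $n=\max(|n_1|,|n_2|)$. From $|\sin jk|\le|j\sin k|$, the replacement changes $C_{\mathbf r}$ by at most $n^2Q/2$ and $C'_{\mathbf r}$ by at most $|n_1n_2|Q/2$. Also $n^2|\cos2\theta|+|n_1n_2\sin2\theta|=n^2$. Each vector therefore contributes at most $(W+P)n^2Q/2$ in norm, with $P$ omitted for odd vectors. The shells $13,16,17,18,20$ give at most $0.00604$, $0.00146$, $0.00080$, $0.00023$, $0.00023$ times $Q$. Beyond them $P\le W\le0.65e^{-0.64r^2}$, and the rest is below $10^{-4}Q$. The total is below $0.009Q$.

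Since $16P_{10}>12.8W_{10}$, the whole remainder for $|s|\le s_c$ is at least

$$-\big[0.020+0.033\max(0,1-\zeta)\big]Q.\tag{7}$$

**The main part.** The norm $\|T\|$ is convex and even in each of $ch$ and $s$. For $|s|\le s_c$ it is therefore at most the norm of

$$T_\zeta=\begin{pmatrix}-0.30106\,\zeta&0.60382\\1.01224+0.06430\,\zeta&0.23116\,\zeta\end{pmatrix},$$

which is $T$ at $ch=\zeta$ and $s=s_c$, displayed to five decimals. We have $\|T_0\|=s_cJ_w$ and $\|T_2\|<1.2994$. Convexity in $\zeta$ gives

$$\|T_\zeta\|\le s_cJ_w+0.144\,\zeta\qquad(0\le\zeta\le2).$$

For $\zeta\le1$ we need a sharper bound. Let $t$ be the lower left entry of $T_\zeta$, and let $a_{ij}$ be the entries of $T_\zeta^{\mathsf T}T_\zeta$. Then $a_{11}\le t^2+0.0907\zeta^2$, $a_{11}-a_{22}\ge0.66$ and $|a_{12}|\le0.068\zeta$. The largest eigenvalue is at most $a_{11}+a_{12}^2/(a_{11}-a_{22})\le t^2+0.098\zeta^2$. Hence

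$$\|T_\zeta\|\le s_cJ_w+(0.0644+0.049\,\zeta)\,\zeta\qquad(0\le\zeta\le1).$$

Combine these bounds with (6), (7), $4P_4>0.2194$ and $\Lambda\zeta\le Q$. For $|s|\le s_c$ we obtain

$$S\ge-b\Lambda+0.055\,Q\quad(\Gamma\text{ cell}),\qquad S\ge-b\Lambda+0.086\,Q\quad(X\text{ cell}).\tag{8}$$

**Larger $s$.** The matrix $S$ is affine in $s$. Its main part contributes at most $(J_w+4.8W_5\zeta)\Lambda$ to $\|\partial_sS\|$, because $4W_2<J_w$. The remainder contributes at most $(8W_8+8W_9+7.2W_{10}+0.009)Q$. Therefore

$$\|\partial_sS\|\le J_w\Lambda+0.25\,Q\le J_w(2-\zeta)+0.5\,\zeta\le2J_w.\tag{9}$$

### The long-range part

We return to the physical values of $c$ and $s$. The matrices are real, so we may take $v$ real. We use

$$g(q)=\pi^{-1/2}\int_{1/4\eta^2}^\infty e^{-aq^2}a^{-1/2}\,da .$$

Let $k_0$ be the centre of the cell. The nonzero vectors $q=k_0+G$ come in pairs $\pm q$ that share the same $V=V_G$. Put $\xi=q\cdot V$, $\xi'=\tau\cdot V$ and $z=2a\,q\cdot\tau$. At fixed $a$, such a pair contributes

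$$2e^{-a(q^2+\tau^2)}\big[(\xi^2+\xi'^2)\cosh z-2\xi\xi'\sinh z\big].$$

The bracket equals

$$\xi^2-\xi'^2+2\big(\xi\sinh\tfrac z2-\xi'\cosh\tfrac z2\big)^2 .$$

Drop the last square, use $1-a\tau^2\le e^{-a\tau^2}\le1$, and integrate over $a$. Averaged over its pair, each $q$ contributes at least

$$\pi\big[(g-\tau^2g_1)\xi^2-\tau^2g|v|^2\big],\qquad g_1=-\frac{dg}{d(q^2)}=\frac1{2q^2}\Big(g+\frac{e^{-q^2/4\eta^2}}{\eta\sqrt\pi}\Big),$$

where $g$ and $g_1$ are evaluated at $|q|$. At $\tau=0$ this bound is exact.

In the Γ cell the four shortest vectors have $|q|=\pi\sqrt2$, with $g=1.94\times10^{-5}$ and $g_1=8.5\times10^{-6}$. In the X cell they have $|q|=\pi$, with $g=1.7474\times10^{-3}$ and $g_1=8.448\times10^{-4}$. In either cell, the longer vectors lose less than $10^{-5}\tau^2$ in total. It follows that

$$R\ge R_0+\rho_0-0.0024\,\tau^2\ge R_0+\rho_0-0.006\,Q\qquad(\Gamma\text{ cell}),\tag{10}$$

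$$R\ge(1-0.484\,\tau^2)R(X)-0.022\,\tau^2\qquad(X\text{ cell}).$$

Put $s_+=\max(0,s-s_c)$. We have $R(X)\ge\rho_c-\rho_2s_+$, and $R\ge0$ everywhere. In the X cell, therefore,

$$R\ge\rho_c-\rho_2s_+-\min(\rho_c,\ 0.0551\,\tau^2)\ \ge\ \rho_c-\rho_2s_+-0.0853\,Q.\tag{11}$$

For $Q\ge0.8$, the last step follows from $\rho_c/0.8<0.0853$. For $Q\le0.8$, it follows from $\tau^2\le Q\arcsin^2(\sqrt{0.8})/0.8<1.533\,Q$.

### Proof of Theorem 1

By (9), the bounds (8) hold for all $s\in[0,1]$ once $2J_ws_+$ is subtracted. Also $\min(0,\Delta)=-(2J_w+\rho_2)s_+$.

In the Γ cell $\Lambda\le Q$, so (8) and (10) give

$$K\ge R_0-2J_ws_++(0.055-0.033-0.006)\,Q .$$

In the X cell, equation (6) gives $-b\Lambda+\rho_c-\rho_0=b\zeta\ge0.0164\,Q$. Then (8) and (11) give

$$K\ge\min(0,\Delta)+(0.086+0.0164-0.0853)\,Q .$$

This proves (5).

Insert (5) into (3). Parseval's identity gives $\sum_k|v|^2=N^4$ and $\sum_kQ|v|^2=N^2\mathcal N(\sigma)$, which yields (1). The ferromagnets or the antiferromagnets attain this bound. Every ground state therefore has $\mathcal N=0$, that is, period two in both directions.

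The period-two functions are spanned by $1$, $(-1)^{n_1+n_2}$, $(-1)^{n_1}$ and $(-1)^{n_2}$. The corresponding eigenvalues of $K$ are $0$, $0$, $\Delta$ and $\Sigma_1+s\Sigma_2>0$. A ground state must lie in the lowest eigenspace.

For $\Delta>0$ this leaves the four ferromagnets, and for $\Delta<0$ it leaves $\pm(-1)^{n_1}$. For $\Delta=0$ it requires $\sigma_{00}+\sigma_{10}=\sigma_{01}+\sigma_{11}$, which has exactly the six stated solutions. ∎

### Proof of Theorem 2

Set $\sigma=0$ outside the array, so that $E=\frac12\int v^\dagger Kv\,d^2k/(2\pi)^2$. Define

$$D=\frac14\sum_{\text{diagonal neighbours}}(\sigma_i-\sigma_j)^2=\int\Lambda|v|^2\,\frac{d^2k}{(2\pi)^2}.$$

For $\alpha>\alpha_c$ there are positive constants with $c_1\Lambda\le K-R_0\le c_2\Lambda$. In the Γ cell the lower bound is (5). The upper bound holds there because $K-R_0$ is smooth, even and zero at the origin. In the X cell, $K$ is continuous, and it is positive definite by (5) and $\Delta>0$.

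Coarse-grain by spreading each moment $\sigma_i\mathbf e_i$ uniformly over the square $|\mathbf x-\mathbf r_i|_1<1$. These squares tile the plane for each sublattice. The resulting density $\bar{\mathbf m}$ has total variation $O(D)$. Its Fourier transform is $\varphi(k)(v_A\mathbf e_A+v_B\mathbf e_B)$, where

$$\varphi=\operatorname{sinc}\tfrac{k_1+k_2}2\,\operatorname{sinc}\tfrac{k_1-k_2}2,\qquad\operatorname{sinc}z=\frac{\sin z}{z}.$$

For any density $\mathbf m$, with charge $\varrho=-\nabla\cdot\mathbf m$, define

$$U(\mathbf m)=\frac1{4\pi}\int_{\mathbb R^2}g(|k|)\,|\tilde\varrho(k)|^2\,d^2k=\frac12\iint\frac{\operatorname{erf}(\eta|\mathbf x-\mathbf x'|)}{|\mathbf x-\mathbf x'|}\,d\varrho\,d\varrho' .$$

The $R_0$ part of $E$ is the first integral for $\bar{\mathbf m}$, restricted to the Γ cell and with $\varphi$ replaced by 1. Inside that cell $1-\varphi^2=O(\Lambda)$. Outside it $\varphi^2=O(\Lambda)$, because $\varphi$ vanishes at every $G\ne0$, and $g$ decays rapidly. Consequently

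$$E\ge\tfrac12c_1D,\qquad E=U(\bar{\mathbf m})+O(D).\tag{12}$$

**(a)** If $E=O(L)$, then $D$ and $U$ are both $O(L)$. The fields $\bar{\mathbf m}(L\mathbf x)$ are bounded, and so are their supports and total variations. By compactness of functions of bounded variation [14], a subsequence converges in $L^1$ to a domain pattern $\mathbf m$. Rescaling $U$ and applying Fatou's lemma shows that its charge satisfies

$$\int|q|^{-1}|\tilde\varrho(q)|^2\,d^2q<\infty.\tag{13}$$

The domains have finite perimeter. By De Giorgi's structure theorem [14], $\varrho$ is a finite measure with line density $\lambda$, carried by countably many Lipschitz curves.

Suppose $\varrho\ne0$. Then $\varrho(F)\ne0$ for some compact subset $F$ of one such curve. Let $\chi_t=\max(0,1-\operatorname{dist}(\mathbf x,F)/t)$, so that $\int\chi_t\,d\varrho\to\varrho(F)$ as $t\to0$.

The support of $\chi_t$ has area $O(t)$. Hence $\|\chi_t\|_2^2=O(t)$ and $\|\nabla\chi_t\|_2^2=O(1/t)$, and $\int|q||\tilde\chi_t|^2$ stays bounded. Write $\int\chi_t\,d\varrho$ in Fourier space and split it at $|q|=q_0$. The inner part tends to zero with $t$. By (13) and the Cauchy–Schwarz inequality, the outer part is small for large $q_0$, uniformly in $t$. Thus $\varrho(F)=0$, a contradiction.

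So $\nabla\cdot\mathbf m=0$ in the whole plane, and $\int\mathbf m=-\int\mathbf x\,\nabla\cdot\mathbf m=0$. This holds for every subsequential limit, so the net moment is $o(L^2)$.

**(b)** Here $D=O(L)$. The difference $\bar{\mathbf m}-\mathbf m(\cdot/L)$ is bounded and is supported on an area $O(L)$. Since $k^2g$ is bounded, $U$ of this difference is $O(L)$. As $\sqrt U$ is a seminorm,

$$\sqrt{U(\bar{\mathbf m})}=\sqrt{U(\mathbf m(\cdot/L))}+O(\sqrt L).$$

If $\lambda\equiv0$, the first term on the right vanishes. Otherwise, a segment of length $lL$ and charge density $\lambda$ has self-energy $\lambda^2lL\ln L+O(L)$, and distinct segments interact with energy $O(L)$. Equation (12) completes the proof. ∎

### Proof of Theorem 3

A dumbbell is a uniform line of dipoles. Taylor expansion therefore gives

$$J^\ell=J+\frac{\ell^2}{24}\big[(\mathbf e_i\cdot\nabla)^2+(\mathbf e_j\cdot\nabla)^2\big]J+O(\ell^4r^{-7}),\tag{14}$$

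and this may be differentiated in $\alpha$. Quarter-turn symmetry is preserved. We may thus normalise $K^\ell(0)=0$, and $K^\ell(X)$ keeps its eigenvectors. Let $\Delta^\ell$ be its eigenvalue on $(1,-1)$.

The correction to $J$ is $O(\ell^2r^{-5})$. Hence $K^\ell-K$ is a cosine series whose second derivatives are $O(\ell^2)$ and whose gradient vanishes at $0$ and $X$.

We claim that $K^\ell\ge\min(0,\Delta^\ell)+0.006\,Q$ for small $\ell$. By compactness, it suffices to prove this for $\alpha$ near an arbitrary reference angle $\alpha'$. Put $\epsilon=\ell^2+|\alpha-\alpha'|$, and let $K$, $\Delta$ and $s$ refer to point dipoles at $\alpha'$. There are three cases.

1. Suppose $K-\min(0,\Delta)$ is positive definite at the centre of a cell. By (5) it exceeds $c_3+0.0075\,Q$ throughout that cell, for some $c_3>0$. The claim follows by continuity.
2. In the Γ cell with $\Delta\ge0$, the matrix $K-R_0$ changes by $O(\epsilon)Q$. The claim follows from (5).
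3. In the X cell with $\Delta\le0$, we have $K-\Delta=s\Sigma_2(1+\mathsf E)+O(Q)$ with $s\ge s_c$. Therefore $K^\ell-\Delta^\ell=t(K-\Delta)+O(\epsilon)Q$ for a scalar $t=1+O(\epsilon)$. The claim again follows from (5).

The ground states are now identified as in Theorem 1. Since $\Delta$ has a single, simple zero, so does $\Delta^\ell$ for small $\ell$.

To locate this zero, use $\Delta^\ell=-2\sum_{n_1\text{ odd}}J^\ell_{0\mathbf r}$. The $\ell^2$ term of (14) has the coefficient

$$-\frac{9+20\cos(2\theta-2\delta)+35\cos(4\theta-4\delta)}{32r^5}\ \text{ within A},\qquad-\frac{5\sin(2\theta-2\delta)}{16r^5}\ \text{ between A and B}.$$

Summing gives

$$\Delta^\ell=\Delta+\ell^2\Big[\frac{9I_0+35(1-2s^2)I_4}{16}-\frac58sI_2\Big]+O(\ell^4).$$

Here $I_0$ and $I_4$ are the sums of $r^{-5}$ and $r^{-5}\cos4\theta$ over vectors with both coordinates odd. The sum $I_2$ is that of $r^{-5}\cos2\theta$ over $n_1$ odd and $n_2$ even.

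The standard identity $\sum_{\mathbf r\neq0}r^{-5}=4\zeta_{\rm R}(5/2)\beta(5/2)=5.09026$, with the Riemann zeta and Dirichlet beta functions, gives $I_0=0.7408$. It also bounds the tails of the other two sums. The terms with $r^2\le34$ give $I_4=-0.702\pm0.002$, and those with $r^2\le25$ give $I_2=1.965\pm0.004$.

At $s_c$ the bracket is $-1.152\pm0.005$, while $d\Delta/d\alpha=2\Sigma_2\sin2\alpha_c=10.34$. Hence $\gamma\approx0.111$ rad, or $6.4^\circ$. ∎
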